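\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\spec}{\mathfrak{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the oscillation of the spectrum\\[4pt]
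for a plasmonic problem with a rounded corner}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.}
We consider the Dirichlet operator $-\div(\sigma\nabla\cdot)$ in a plane domain, where $\sigma$ changes sign across an interface whose corner is rounded at scale $\delta$. For contrasts in the critical interval, Chesnel, Claeys and Nazarov proved that each eigenvalue lies within $O(\delta^{1-\eps})$ of the spectrum of a model operator which is periodic in $\ln\delta$, and conversely. We give a short, self-contained proof of this theorem, under the same hypotheses and with the error $O(\delta)$. It consists in rescaling one estimate in the half-plane and applying Green's formula.

\section{Introduction}

At optical frequencies, a lossless metal and a dielectric have permittivities of opposite signs. In two dimensions this leads to the operator $-\div(\sigma\nabla\cdot)$ with a sign-changing coefficient. If the interface is smooth and the contrast differs from $-1$, this operator is self-adjoint with compact resolvent \cite{BDR,BCCiarlet}. If the interface has a corner, there is a critical interval of contrasts for which two oscillating singularities appear and self-adjointness is lost \cite{BDR,BCClaeys}.

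Chesnel, Claeys and Nazarov studied what happens when such a corner is rounded at a small scale $\delta$. They showed in \cite{CCN14} that the solution of the source term problem is unstable as $\delta\to0$. Their main theorem in \cite[Thm.\,5.2]{CCN} explains why. Up to an error $O(\delta^{1-\eps})$, the eigenvalues of the rounded operator $\mA^\delta$ are those of a self-adjoint extension $\fA^\delta$ of the operator with a sharp corner, and $\fA^\delta$ is periodic in $\ln\delta$. Similar spectra have since been found for Robin problems \cite{NP,NPT}.

The only proof of this theorem that we know is the original one. It splits the source at the scale $\sqrt\delta$, builds an approximate inverse from a first matched expansion, and corrects it by a Neumann series in weighted norms. The resulting stability estimate is then used to justify a second expansion. The argument also relies on the Fredholm theory of the sharp corner problem in the bounded domain, on an index computation, and on perturbation theory for the family of extensions.

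The proof below needs none of these steps. We take an arbitrary $u\in D(\mA^\delta)$, cut it off at distance one from the corner, and dilate it by $1/\delta$. A single estimate in the half-plane shows that the result is close to a multiple of a fixed function $Z$. Since the result has bounded support and $Z$ does not decay, the same estimate also bounds the multiple. In particular,
\[
\|u\|_{\mL^2(r<2\delta)}\le C\delta\,(\|u\|_{\mL^2}+\|\mA^\delta u\|_{\mL^2}).
\]
Thus a residual of size one supported in $\{r<2\delta\}$ contributes only $O(\delta)$ to Green's formula, and the theorem follows. What we need to know about $\fA^\delta$, including its self-adjointness, comes from the same estimate by passing to a weak limit.

Several ingredients are borrowed. The function $Z$, the model operator, the comparison of resolvents at $-i$ and the function $w$ of \S\ref{sec:green} are taken from \cite{CCN}. Weights $r+\delta$ and decompositions with a detached singular term are classical \cite{MNP,NaPl}. For non-negative forms, Ann\'e and Post \cite{AP} also obtain resolvent estimates from duality and non-concentration on small sets. Lemmas \ref{lem:smooth} and \ref{lem:corner} are known facts that involve no small parameter. We prove them in the Appendix by the usual methods, so that nothing is assumed beyond textbook analysis.

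The paper is organized as follows. Section \ref{sec:problem} sets the problem. In Section \ref{sec:limit} we solve the near field problem and define the model operator. In Section \ref{sec:main} we deduce the main result, Theorem \ref{thm:main}, from a resolvent estimate, which is proved in Section \ref{sec:source}.

\section{Description of the problem}\label{sec:problem}

\subsection{The rounded geometry}

The setting is that of \cite{CCN}. Let $\Xi$ be the upper half-plane. We write $(r,\theta)$ for the polar coordinates of the physical variable $x$, and $(\rho,\theta)$ for those of the fast variable $\xi$. Let $\Om$ be a bounded Lipschitz domain which coincides with $\Xi$ in $\{r<2\}$. A smooth arc joining the origin to another point of $\partial\Om$ divides $\Om$ into two parts $\Om^0_\pm$. Near this second point, $\partial\Om$ is straight and perpendicular to the arc. In $\{r<2\}$, the sets $\Om^0_-$ and $\Om^0_+$ are the sectors $0<\theta<\pi/4$ and $\pi/4<\theta<\pi$.

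The rounding is described by a smooth curve which starts perpendicularly from $\partial\Xi$ and divides $\Xi$ into two parts $\Xi_\pm$, equal to the same two sectors for $\rho>1$. For $\delta\in(0;1]$, the sets $\Om^\delta_\pm$ coincide with $\delta\,\Xi_\pm$ for $r<2$ and with $\Om^0_\pm$ for $r>\delta$. Their interface $\Sigma^\delta$ is a smooth arc, perpendicular to $\partial\Om$ at both ends.

We fix a smooth function $\psi:\R\to[0;1]$ with $\psi(r)=1$ for $r\le1$ and $\psi(r)=0$ for $r\ge2$. We set $\chi=1-\psi$, $\psi_t(r)=\psi(r/t)$ and $\chi_t=1-\psi_t$.

\subsection{The operator under study}

Fix constants $\sigma_+>0>\sigma_-$. Throughout the paper,
\begin{equation}\label{eq:contrast}
\kappa_\sigma:=\sigma_-/\sigma_+\in(-1;-1/3).
\end{equation}
Let $\sigma^\delta=\sigma_\pm$ in $\Om^\delta_\pm$ for $\delta\in[0;1]$, and $\sigma^\infty=\sigma_\pm$ in $\Xi_\pm$. The expressions $L^\delta=-\div(\sigma^\delta\nabla\cdot)$ and $L^\infty=-\div(\sigma^\infty\nabla\cdot)$ are taken in the sense of distributions in $\Om$ and $\Xi$. For $\delta>0$, we study the operator in $\mL^2(\Om)$ given by
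\[
\mA^\delta u=L^\delta u,\qquad D(\mA^\delta)=\{u\in\mH^1_0(\Om)\mid L^\delta u\in\mL^2(\Om)\}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mL^2(\Om)$. A subscript, as in $\|\cdot\|_\Xi$, $\|\cdot\|_{r<a}$ or $\|\cdot\|_{\rho>a}$, denotes the $\mL^2$ norm on $\Xi$ or on the indicated part of $\Om$ or $\Xi$. Constants $C$ never depend on $\delta$.

Let $\zeta$ be one of the radial cut-off functions, and let $L=-\div(\sigma\nabla\cdot)$, where $\sigma$ depends only on $\theta$ on the support of $\nabla\zeta$. Then $\div(\sigma\nabla\zeta)=\sigma\Delta\zeta$, so
\begin{equation}\label{eq:comm}
L(\zeta w)-\zeta Lw=-\sigma\,(2\nabla\zeta\cdot\nabla w+w\Delta\zeta)=-2\,\div(\sigma w\nabla\zeta)+\sigma w\Delta\zeta .
\end{equation}
Hence this commutator maps $\mH^1$ to $\mL^2$ and $\mL^2$ to $\mH^{-1}$, and involves $w$ only on the support of $\nabla\zeta$.

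The next lemma expresses the ellipticity of the problem with a fixed smooth interface \cite{BDR,BCCiarlet}; see the Appendix for the proof. We shall use the inequality only for $\delta=1$ and $\delta=1/2$.

\begin{lemma}\label{lem:smooth}
For each $\delta\in(0;1]$ there is a constant $K_\delta$ such that
\begin{equation}\label{eq:garding}
\|\nabla w\|\le K_\delta\,(\|L^\delta w\|_{\mH^{-1}(\Om)}+\|w\|),\qquad\forall w\in\mH^1_0(\Om).
\end{equation}
The operator $\mA^\delta$ is self-adjoint with compact resolvent.
\end{lemma}

\section{Limit problems}\label{sec:limit}

\subsection{Singularities and weighted spaces}

By \eqref{eq:contrast}, there is a unique $\mu>0$ such that $2\cosh(\pi\mu/2)=(\sigma_+-\sigma_-)/(\sigma_++\sigma_-)$. Set
\[
\phi(\theta)=\frac{\sinh(\mu\theta)}{\sinh(\mu\pi/4)}\ \text{ on }[0;\pi/4],\qquad
\phi(\theta)=\frac{\sinh(\mu(\pi-\theta))}{\sinh(3\mu\pi/4)}\ \text{ on }[\pi/4;\pi].
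\]
For $\beta=\pm1$, let $\V_\beta$ be the completion of $\mathcal{C}^\infty_0(\Xi)$ for the norm
\[
\|U\|_{\V_\beta}=\big(\|(1+\rho)^\beta\nabla U\|_\Xi^2+\|(1+\rho)^{\beta-1}U\|_\Xi^2\big)^{1/2}.
\]
The form $\int_\Xi\sigma^\infty\nabla U\cdot\nabla\overline{V}$ defines two bounded operators $\fB_\beta:\V_\beta\to\V_{-\beta}^*$. They act as $L^\infty$ and are adjoint to each other. Note that $\V_{+1}\subset\mL^2(\Xi)\subset\V_{+1}^*$. As in \cite{CCN}, we make the following assumption, which is in force from now on.

\begin{assumption}\label{ass}
$\ker\fB_{+1}=\{0\}$.
\end{assumption}

The following facts about the exact sector belong to Kondratiev's theory \cite{Kon,BCClaeys}. They are also proved in the Appendix.

\begin{lemma}\label{lem:corner}
i) The functions $\rho^{\pm i\mu}\phi(\theta)$ solve $\div(\sigma^0(\theta)\nabla\cdot)=0$ in $\Xi$, and $\int_0^\pi\sigma^0\phi^2\,d\theta\neq0$.\\
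ii) If $w\in\V_{-1}$ vanishes for $\rho<1$, then $\|w\|_{\V_{-1}}\le C\|\fB_{-1}w\|_{\V_{+1}^*}$.\\
iii) If, in addition, $L^\infty w$ belongs to $\mL^2(\Xi)$ and vanishes for $\rho>2$, there are constants $c_\pm$ such that $w-\chi\,(c_+\rho^{i\mu}+c_-\rho^{-i\mu})\phi\in\V_{+1}$.
\end{lemma}

\subsection{The near field problem}

\begin{proposition}\label{prop:near}
The kernel of $\fB_{-1}$ is spanned by a function $Z$ such that
\[
Z-\chi S\in\V_{+1},\qquad\text{where }\ S=(\rho^{i\mu}+c_Z\rho^{-i\mu})\,\phi(\theta)\ \text{ and }\ |c_Z|=1.
\]
For every $U\in\V_{-1}$ with $L^\infty U\in\mL^2(\Xi)$, there is $c\in\mathbb{C}$ such that
\begin{equation}\label{eq:near}
\|U-cZ\|_{\V_{-1}}\le C\,\|L^\infty U\|_\Xi .
\end{equation}
\end{proposition}

\begin{proof}
Let $U\in\V_{-1}$. We may regard $\psi U$ as an element of $\mH^1_0(\Om)$, and $\sigma^\infty=\sigma^1$ on its support. Apply \eqref{eq:garding} with $\delta=1$ to $\psi U$, and Lemma \ref{lem:corner}\,ii) to $\chi U$. With \eqref{eq:comm}, this gives
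\[
\|U\|_{\V_{-1}}\le C\,(\|\fB_{-1}U\|_{\V_{+1}^*}+\|U\|_{\rho<2}).
\]
By Rellich's theorem, a bounded sequence $(U_n)$ with $\fB_{-1}U_n\to0$ therefore has a subsequence converging to an element of the kernel. Such a sequence cannot consist of unit vectors orthogonal to the kernel (this is Peetre's classical argument). Hence
\begin{equation}\label{eq:dist}
\dist_{\V_{-1}}(U,\ker\fB_{-1})\le C\,\|\fB_{-1}U\|_{\V_{+1}^*},
\end{equation}
and it remains to describe the kernel.

If the kernel were trivial, $\fB_{-1}$ would be bounded below by \eqref{eq:dist}, so $\fB_{+1}$ would be onto. The function $L^\infty(\chi\rho^{i\mu}\phi)$ is bounded and has bounded support, so it would equal $\fB_{+1}V$ for some $V\in\V_{+1}$. Then $\chi\rho^{i\mu}\phi-V$ would belong to the kernel. It is not zero, because $\chi\rho^{i\mu}\phi\notin\mL^2(\Xi)$. So the kernel is not trivial.

Now let $U\in\ker\fB_{-1}$. Lemma \ref{lem:corner}\,iii), applied to $\chi U$, gives $U=\chi\,(c_+\rho^{i\mu}+c_-\rho^{-i\mu})\phi+\tilde U$ with $\tilde U\in\V_{+1}$. We compute the energy flux as in \cite[Lem.\,4.1]{CCN14}, by testing the equation with $\psi_RU$. Since $\|\tilde U\|_{\rho>R}+R\|\nabla\tilde U\|_{\rho>R}$ is bounded, we find as $R\to\infty$
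\[
0=\mathrm{Im}\int_\Xi\sigma^\infty\,\psi_R'\,\overline{U}\,\partial_\rho U\,d\xi
=\mu\,(|c_-|^2-|c_+|^2)\int_0^\pi\sigma^0\phi^2\,d\theta+O(1/R).
\]
Thus $|c_+|=|c_-|$. If $c_+=0$, then $U\in\V_{+1}$, and $U=0$ by Assumption \ref{ass}. So the kernel has dimension one, and we let $Z$ be its element with $c_+=1$.
\end{proof}

\subsection{Definition of the model operator}

Let $D(\fA)=\{v\in\mH^1_0(\Om)\mid L^0v\in\mL^2(\Om)\}$, and set $\bs^\delta(x)=\psi(r)S(x/\delta)$ for $\delta\in(0;1]$. This function is not in $\mH^1(\Om)$. By Lemma \ref{lem:corner}\,i) and \eqref{eq:comm}, it satisfies
\begin{equation}\label{eq:s}
|\bs^\delta|+r|\nabla\bs^\delta|+|L^0\bs^\delta|\le C\quad\text{in }\Om.
\end{equation}
The model operator is
\begin{equation}\label{eq:model}
\fA^\delta v=L^0v,\qquad D(\fA^\delta)=\mathrm{span}\{\bs^\delta\}\oplus D(\fA).
\end{equation}
Writing $c_Z=\delta_\bullet^{-2i\mu}$, we have $\delta^{i\mu}\bs^\delta=\psi\,(r^{i\mu}+(\delta/\delta_\bullet)^{2i\mu}r^{-i\mu})\phi$. So $\fA^\delta$ is exactly the model operator of \cite{CCN}, and it is $\pi/\mu$-periodic in $\ln\delta$. For $t\ge0$, put
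\[
\tn{w}_t=\|(r+t)^{-1}\nabla w\|+\|(r+t)^{-2}w\|.
\]
The following proposition is proved in \S\ref{sec:limitproof}.

\begin{proposition}\label{prop:model}
For $\delta\in(0;1]$, the operator $\fA^\delta$ is self-adjoint with compact resolvent. If $v=c\,\bs^\delta+\tilde v$ with $\tilde v\in D(\fA)$, then $|c|+\tn{\tilde v}_0\le C\,(\|v\|+\|\fA^\delta v\|)$.
\end{proposition}

\section{Main theorem}\label{sec:main}

We compare the spectra by means of the following estimate, which is \cite[Thm.\,5.1]{CCN} without the loss $\delta^{-\eps}$. Its proof is given in Section \ref{sec:source}.

\begin{theorem}\label{thm:res}
Under Assumption \ref{ass}, there is a constant $C_0$ such that
\[
\|(\mA^\delta+i)^{-1}f-(\fA^\delta+i)^{-1}f\|\le C_0\,\delta\,\|f\|,\qquad\forall f\in\mL^2(\Om),\ \forall\delta\in(0;1].
\]
\end{theorem}

Recall that the spectrum $\spec(T)$ of a self-adjoint operator $T$ satisfies
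\begin{equation}\label{eq:quasi}
\dist(\lambda,\spec(T))\,\|w\|\le\|(T-\lambda)w\|,\qquad\forall w\in D(T),\ \forall\lambda\in\R.
\end{equation}

\begin{lemma}\label{lem:bound}
For each $n\ge1$ there is $M_n$, independent of $\delta\in(0;1]$, such that both $\mA^\delta$ and $\fA^\delta$ have at least $n$ eigenvalues in $(0;M_n]$ and at least $n$ eigenvalues in $[-M_n;0)$.
\end{lemma}

\begin{proof}
Let $T$ be either operator. Fix $b\in\mathcal{C}^\infty_0(\Om^0_+\cap\{r>1\})$ with $\|b\|=1$. On $e^{ikx_1}b$, the operator $T$ acts as $-\sigma_+\Delta$, so $\|(T-\sigma_+k^2)(e^{ikx_1}b)\|\le Ck$ for $k\ge1$. By \eqref{eq:quasi}, $T$ has an eigenvalue in $[\sigma_+k^2-Ck;\sigma_+k^2+Ck]$. Choose $n$ values of $k$ for which these intervals are disjoint and contained in $(0;+\infty)$. For the negative eigenvalues, use $\Om^0_-$ instead.
\end{proof}

We can therefore list the eigenvalues of $\mA^\delta$, with multiplicities, as $\dots\le\lambda^\delta_{-1}<0\le\lambda^\delta_0\le\lambda^\delta_1\le\dots$, and those of $\fA^\delta$ in the same way as $(\eta^\delta_j)_{j\in\Z}$.

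\begin{theorem}\label{thm:main}
Let $\kappa_\sigma\in(-1;-1/3)$ and let Assumption \ref{ass} hold. For every $j\in\Z$ there is a constant $C_j$ such that
\begin{equation}\label{eq:main}
\inf_{\lambda\in\spec(\mA^\delta)}|\eta^\delta_j-\lambda|+\inf_{\eta\in\spec(\fA^\delta)}|\lambda^\delta_j-\eta|\le C_j\,\delta,\qquad\forall\delta\in(0;1].
\end{equation}
\end{theorem}

\begin{proof}
Let $T,T'$ be the operators $\mA^\delta,\fA^\delta$ in either order. Let $\lambda$ be the eigenvalue of $T$ with index $j$, and let $e$ be a unit eigenvector. By Lemma \ref{lem:bound}, $|\lambda+i|\le M$, where $M$ depends only on $j$. Set $w=(\lambda+i)(T'+i)^{-1}e$. Since $e=(\lambda+i)(T+i)^{-1}e$, Theorem \ref{thm:res} gives $\|w-e\|\le C_0M\delta$. Moreover $(T'-\lambda)w=(\lambda+i)(e-w)$.

If $C_0M\delta\le1/2$, then $\|w\|\ge1/2$, and \eqref{eq:quasi} yields $\dist(\lambda,\spec(T'))\le2C_0M^2\delta$. Otherwise, $\dist(\lambda,\spec(T'))\le|\lambda^\delta_j-\eta^\delta_j|\le2M\le4C_0M^2\delta$.
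\end{proof}

Since $\delta\le\delta^{1-\eps}$ on $(0;1]$, this contains \cite[Thm.\,5.2]{CCN}.

\section{Analysis of the source term problem}\label{sec:source}

\subsection{A uniform decomposition}

The counterpart of $\bs^\delta$ for the rounded corner is $\bz^\delta(x)=\psi(r)Z(x/\delta)$. By \eqref{eq:comm}, it belongs to $D(\mA^\delta)$. The function $E=Z-S$ is in $\mL^2(\Xi)$, and $\rho\nabla E$ is square integrable on $\{\rho>1\}$. Hence $E_\delta(x)=E(x/\delta)$ satisfies $\|E_\delta\|_{r<2}+\|\nabla E_\delta\|_{1<r<2}\le C\delta$. Now
\[
\bz^\delta-\bs^\delta=\psi E_\delta,\qquad L^\delta\bz^\delta-L^0\bs^\delta=-\sigma^0(2\nabla\psi\cdot\nabla E_\delta+E_\delta\Delta\psi),
\]
and therefore
\begin{equation}\label{eq:zs}
\|\bz^\delta-\bs^\delta\|+\|\nabla(\bz^\delta-\bs^\delta)\|_{r>1}+\|L^\delta\bz^\delta-L^0\bs^\delta\|\le C\delta.
\end{equation}
The next proposition is the key step.

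\begin{proposition}\label{prop:key}
There is $\delta_0\in(0;1/2]$ with the following property. For $\delta\le\delta_0$, every $u\in D(\mA^\delta)$ can be written as $u=c\,\bz^\delta+\tilde u$ with
\begin{equation}\label{eq:key}
|c|+\tn{\tilde u}_\delta+\delta^{-1}\|u\|_{r<2\delta}\le C\,(\|u\|+\|\mA^\delta u\|).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta\le1/2$ and $N=\|u\|+\|\mA^\delta u\|$. On the support of $\chi_{1/2}$ we have $\sigma^\delta=\sigma^{1/2}$. So \eqref{eq:garding} for $L^{1/2}$, applied to $\chi_{1/2}u$, and \eqref{eq:comm} give $\|\nabla u\|_{r>1}\le CN$. Using \eqref{eq:comm} again, we get $\|L^\delta(\psi u)\|\le CN$.

Set $U(\xi)=(\psi u)(\delta\xi)$, extended by zero for $\rho>R:=2/\delta$. Then $\|L^\infty U\|_\Xi=\delta\|L^\delta(\psi u)\|$, and \eqref{eq:near} provides $c$ such that
\begin{equation}\label{eq:scaled}
\|U-cZ\|_{\V_{-1}}\le C\delta N.
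\end{equation}
Put $\tilde u=u-c\,\bz^\delta$. The three bounds in \eqref{eq:key} come from reading \eqref{eq:scaled} in three regions.

\smallskip\noindent$\star$ \emph{The region $\rho>R$.} Here $U=0$, so $|c|\,R\,\|\rho^{-2}Z\|_{\rho>R}\le CN$. The quantity $R\,\|\rho^{-2}S\|_{\rho>R}$ is a positive, continuous, periodic function of $\ln R$, so it has a positive lower bound. On the other hand, $R\,\|\rho^{-2}E\|_{\rho>R}\le\|E\|_\Xi/R$. Hence $|c|\le CN$ if $\delta_0$ is small enough.

\smallskip\noindent$\star$ \emph{The region $\rho<2$.} We obtain $\delta^{-1}\|u\|_{r<2\delta}=\|U\|_{\rho<2}\le C(|c|+\delta N)\le CN$.

\smallskip\noindent$\star$ \emph{The region $\rho<1/\delta$.} Here $(U-cZ)(\xi)=\tilde u(\delta\xi)$. Returning to the variable $x$ produces a factor $\delta$ in both terms of the norm, so
\[
\|(r+\delta)^{-1}\nabla\tilde u\|_{r<1}+\|(r+\delta)^{-2}\tilde u\|_{r<1}\le CN.
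\]
For $r>1$ the weights are at most one. There the $\mH^1$ norms of $u$ and of $c\,\bz^\delta$ are at most $CN$, by the first paragraph, \eqref{eq:s} and \eqref{eq:zs}. Thus $\tn{\tilde u}_\delta\le CN$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}\label{sec:limitproof}

Fix $\delta$, and set $\bs=\bs^\delta$ and $\delta_n=\delta e^{-2\pi n/\mu}$. Then $\bs^{\delta_n}=\bs$. By \eqref{eq:zs}, $\bz^{\delta_n}\to\bs$ and $\mA^{\delta_n}\bz^{\delta_n}\to L^0\bs$ in $\mL^2(\Om)$.

We first check that the densely defined operator $\fA^\delta$ is symmetric. It is symmetric on $D(\fA)$, and $(L^0\bs,\bs)=\lim(\mA^{\delta_n}\bz^{\delta_n},\bz^{\delta_n})$ is real. For the cross term, let $\tilde v\in D(\fA)$ and $t\in(0;1)$. Since $\chi_t\bs\in D(\fA)$, \eqref{eq:comm} and \eqref{eq:s} give
\[
|(L^0\tilde v,\chi_t\bs)-(\tilde v,\chi_tL^0\bs)|=|(\tilde v,L^0(\chi_t\bs)-\chi_tL^0\bs)|\le C\,\|\tilde v/r\|_{r<2t}.
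\]
Poincar\'e's inequality on half-circles shows that $\tilde v/r\in\mL^2(\Om)$. Letting $t\to0$, we get $(L^0\tilde v,\bs)=(\tilde v,L^0\bs)$.

Next, let $f\in\mL^2(\Om)$ and fix a sign. For large $n$, Proposition \ref{prop:key} gives
\[
(\mA^{\delta_n}\pm i)^{-1}f=c_n\bz^{\delta_n}+\tilde u_n,\qquad |c_n|+\tn{\tilde u_n}_{\delta_n}\le C\|f\|.
\]
Along a subsequence, $c_n\to c$ and $\tilde u_n\rightharpoonup\tilde v$ weakly in $\mH^1_0(\Om)$. Lower semicontinuity gives $|c|+\tn{\tilde v}_t\le C\|f\|$ for every $t>0$, hence also for $t=0$. On any compact subset of $\Om$ we have $\sigma^{\delta_n}=\sigma^0$ for large $n$. So $v=c\,\bs+\tilde v$ solves $(L^0\pm i)v=f$, and in particular $\tilde v\in D(\fA)$.

Thus $\fA^\delta\pm i$ are onto, and $\fA^\delta$ is self-adjoint. The function $v$ just constructed is $(\fA^\delta\pm i)^{-1}f$, so the bound on $c$ and $\tilde v$ is the required estimate. Since it controls $\tilde v$ in $\mH^1_0(\Om)$, the resolvent is compact.\hfill$\square$

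\subsection{Proof of Theorem \ref{thm:res}}\label{sec:green}

Both resolvents have norm at most one, so we may assume $\delta\le\delta_0$. Let $\|f\|=\|g\|=1$, and set
\[
u=(\mA^\delta+i)^{-1}f,\qquad v=(\fA^\delta-i)^{-1}g=c\,\bs^\delta+\tilde v,\qquad w=c\,\bz^\delta+\chi_\delta\tilde v.
\]
Propositions \ref{prop:key} and \ref{prop:model}, together with \eqref{eq:s}, give
\[
\|u\|\le1,\qquad\|u\|_{r<2\delta}\le C\delta,\qquad|c|+\tn{\tilde v}_0+\|L^0\tilde v\|\le C.
\]
Since $\chi_\delta\tilde v$ vanishes where $\sigma^\delta\ne\sigma^0$, we have $L^\delta(\chi_\delta\tilde v)=L^0(\chi_\delta\tilde v)$, and $w\in D(\mA^\delta)$ by \eqref{eq:comm}. Green's formula $(f,w)=(u,(\mA^\delta-i)w)$ then yields
\begin{align*}
\big(u-(\fA^\delta+i)^{-1}f,\,g\big)&=(u,(\fA^\delta-i)v)-(f,v)\\
&=(u,\fA^\delta v-\mA^\delta w)+(iu-f,v-w)\\
&=\big(u,\,c\,(L^0\bs^\delta-L^\delta\bz^\delta)\big)+\big(u,L^0(\psi_\delta\tilde v)\big)+\big(iu-f,\,c\,(\bs^\delta-\bz^\delta)+\psi_\delta\tilde v\big).
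\end{align*}
The first and third terms are $O(\delta)$, by \eqref{eq:zs} and the inequality $\|\psi_\delta\tilde v\|\le4\delta^2\tn{\tilde v}_0$. In the second term, $L^0(\psi_\delta\tilde v)$ vanishes for $r>2\delta$, and \eqref{eq:comm} gives
\[
\|L^0(\psi_\delta\tilde v)\|\le\|L^0\tilde v\|+C\,\tn{\tilde v}_0\le C.
\]
This term is therefore at most $C\|u\|_{r<2\delta}\le C\delta$. Taking the supremum over $g$ ends the proof.\hfill$\square$

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove the two background lemmas. Both proofs use the reflection argument known as $T$-coercivity \cite{BCZ,BCCiarlet}, which we recall first.

Consider a domain divided into a positive and a negative part. On $\mH^1_0$ of this domain, let $a=\sigma_+a_++\sigma_-a_-$, where $a_\pm$ are non-negative energy forms on the two parts. Write $|w|_\pm^2=a_\pm(w,w)$ and $|w|^2=|w|_+^2+|w|_-^2$, and suppose that $\|w\|_{\mL^2}\le C|w|$. Let $\mathcal{R}$ map functions on the positive part to functions on the negative part, preserving the trace on the interface and the Dirichlet condition. Suppose that
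\[
|\mathcal{R}w|_-\le q\,|w|_++C\|w\|_{\mL^2},\qquad\text{with }q^2|\sigma_-|<\sigma_+.
\]
Let $w^\sharp$ equal $w$ on the positive part and $2\mathcal{R}w-w$ on the negative part. Then $w^\sharp\in\mH^1_0$, $|w^\sharp|\le C|w|$ and, for some $\alpha>0$,
\[
\mathrm{Re}\,a(w,w^\sharp)\ge\sigma_+|w|_+^2+|\sigma_-|\,|w|_-^2-2|\sigma_-|\,|w|_-|\mathcal{R}w|_-\ge\alpha|w|^2-C|w|\,\|w\|_{\mL^2}.
\]
Consequently,
\begin{equation}\label{eq:T}
|w|\le C\Big(\sup_{|v|=1}|a(w,v)|+\|w\|_{\mL^2}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
In this proof only, constants may depend on $\delta$. Near $\Sigma^\delta$ use normal coordinates $(\ell,y)$, $|y|<2h$, where $\ell$ is the arclength and $y>0$ in $\Om^\delta_-$. The boundary $\partial\Om$ is straight and perpendicular to $\Sigma^\delta$ at both ends, so for small $h$ the two ends of this tube lie on $\partial\Om$. Set $\mathcal{R}w(\ell,y)=\psi_h(y)w(\ell,-y)$ for $0<y<2h$, and $\mathcal{R}w=0$ in the rest of $\Om^\delta_-$. For the Dirichlet energies we can take $q=1+O(h)$. Since $|\sigma_-|<\sigma_+$, \eqref{eq:T} applies for small $h$, and it is \eqref{eq:garding}.

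Taking imaginary parts gives $\|w\|^2\le\|(L^\delta\pm i)w\|_{\mH^{-1}}\|\nabla w\|$. With \eqref{eq:garding}, this shows that the two operators $L^\delta\pm i:\mH^1_0(\Om)\to\mH^{-1}(\Om)$ are bounded below. They are adjoint to each other, hence they are isomorphisms. So the symmetric operator $\mA^\delta$ is self-adjoint, and its resolvent is compact by Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corner}]
Write $\sigma=\sigma^0(\theta)$. For $p\in\mathbb{C}$, let $\cL(p)y=-(\sigma y')'-p^2\sigma y$ on $(0;\pi)$.

\smallskip\noindent$\star$ \emph{Proof of i).} Let $y_0$ and $y_\pi$ be the solutions of $\cL(p)y=0$ equal respectively to $\sin(p\theta)/p$ on $(0;\pi/4)$ and to $\sin(p(\pi-\theta))/p$ on $(\pi/4;\pi)$. They are entire in $p$. Evaluating their constant Wronskian at $\theta=\pi/4$, we find
\[
W(p):=\sigma\,(y_0'y_\pi-y_0y_\pi')=(\sigma_++\sigma_-)\,\frac{\sin(\pi p/2)}{p}\,\big(\cos(\pi p/2)-\cosh(\pi\mu/2)\big).
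\]
In the strip $|\mathrm{Re}\,p|\le1$, the only zeros of $W$ are $\pm i\mu$, and they are simple. At these points $y_0$ and $y_\pi$ are proportional, so both are non-zero multiples of $\phi$. Thus $\cL(\pm i\mu)\phi=0$, which is the first assertion. Integration by parts gives $W(p)-W(\tilde p)=(\tilde p^2-p^2)\int_0^\pi\sigma y_0(p)y_\pi(\tilde p)$. Hence $W'(p)=-2p\int_0^\pi\sigma y_0y_\pi$, and $W'(i\mu)\ne0$ gives the second assertion.

\smallskip\noindent$\star$ \emph{Proof of ii).} Let $|\mathrm{Re}\,p|\le1$ and $\tau=\mathrm{Im}\,p$. Equip $\mH^1_0(0;\pi)$ with the norm $|y|_\tau^2=\int_0^\pi(|y'|^2+\tau^2|y|^2)$, and let $|\cdot|_{\tau,*}$ be the dual norm. Apply \eqref{eq:T} to the form of $\cL(i\tau)$, with $\mathcal{R}y(\theta)=(4\theta/\pi)\,y(\pi/2-\theta)$ and $q=1$. The constants do not depend on $\tau$. Since $|p^2+\tau^2|\le1+2|\tau|$, we have $|(\cL(p)-\cL(i\tau))y|_{\tau,*}\le C\|y\|_{\mL^2}$. Hence
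\[
|y|_\tau\le C\,(|\cL(p)y|_{\tau,*}+\|y\|_{\mL^2}).
\]
For $|\tau|\ge\tau_0$, with $\tau_0$ large, the last term is absorbed by the left-hand side. On compact sets where $W\ne0$, the operator $\cL(p)$ is injective, and this term is removed by the usual compactness argument. Therefore
\begin{equation}\label{eq:symbol}
|y|_\tau\le C\,|\cL(p)y|_{\tau,*}\qquad\text{if }\mathrm{Re}\,p=\pm1\text{ or }|\tau|\ge\tau_0.
\end{equation}

Set $t=\ln\rho$, $B=\R\times(0;\pi)$ and $\hat w(p)=\int_\R e^{-pt}w\,dt$. For functions vanishing for $\rho<1/2$, the norm of $\V_\beta$ is equivalent to $\|e^{\beta t}w\|_{\mH^1(B)}$. By Plancherel's theorem, the latter is equivalent to $(\int|\hat w(-\beta+i\tau)|_\tau^2\,d\tau)^{1/2}$. For $w$ as in the statement and $v\in e^{-t}\mH^1_0(B)$, the same theorem gives
\[
\int_\Xi\sigma^\infty\nabla w\cdot\nabla\overline v\,d\xi=\frac1{2\pi}\int_\R\big\langle\cL(1+i\tau)\hat w(1+i\tau),\hat v(-1+i\tau)\big\rangle\,d\tau.
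\]
The left-hand side is unchanged if $v$ is replaced by $\chi_{1/2}v\in\V_{+1}$. Taking the supremum over $\|e^tv\|_{\mH^1(B)}\le1$, we get
\[
\int_\R|\cL(1+i\tau)\hat w(1+i\tau)|_{\tau,*}^2\,d\tau\le C\,\|\fB_{-1}w\|_{\V_{+1}^*}^2,
\]
and ii) follows from \eqref{eq:symbol}.

\smallskip\noindent$\star$ \emph{Proof of iii).} The function $g=\rho^2L^\infty w$ belongs to $\mL^2(B)$ and has bounded support. So $\hat g$ is entire, and bounded in $\mL^2(0;\pi)$ on the strip $|\mathrm{Re}\,p|\le1$. The Dirichlet Green function of $\cL(p)$ is $y_0(\min(\theta,\theta'))\,y_\pi(\max(\theta,\theta'))/W(p)$. Hence, in this strip, $Y(p)=\cL(p)^{-1}\hat g(p)$ has at most simple poles at $\pm i\mu$, with residues $c_\pm\phi$. It equals $\hat w(p)$ on the line $\mathrm{Re}\,p=1$, and $\|Y(p)\|_{\mL^2}=O(\tau^{-2})$ by \eqref{eq:symbol}. The inversion formula and the residue theorem give
\[
w=(c_+e^{i\mu t}+c_-e^{-i\mu t})\phi+\tilde w,\qquad\tilde w=\frac1{2\pi i}\int_{\mathrm{Re}\,p=-1}e^{pt}\,Y(p)\,dp.
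\]
By \eqref{eq:symbol} and Plancherel's theorem, $\tilde w\in e^{-t}\mH^1_0(B)$. The function in iii) equals $\psi w+\chi\tilde w$, so it belongs to $\V_{+1}$.
\end{proof}

\end{document}
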